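\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\cqfd{\quad\Box}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]

\title{\bf A direct proof of the rate optimality\\ of greedy vector quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Luschgy and Pag\`es that an $L^p$-optimal greedy quantization sequence in $\R^d$ has error $O(N^{-\frac1d})$ when its maximal function lies in $L^{\frac{p}{p+d}}$. Earlier proofs average over candidate points, apply Jensen's or H\"older's inequality and solve a nonlinear recursion. We need none of these steps: the largest normalized error is bounded by a sublinear power of itself. The resulting estimate is explicit, non-asymptotic and pointwise, so the distortion mismatch property follows by integration. The same device shows that greedy sequences inherit any polynomial rate achieved by optimal quantizers, for an arbitrary distribution.
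\end{abstract}

\noindent {\em 2010 AMS Classification:} 41A25, 60E99, 94A29.

\section{Introduction and definition of the greedy problem}

Let $p\in(0,+\infty)$, let $|\,.\,|$ be any norm on $\R^d$ and let $X\in L^p(\P)$ be an $\R^d$-valued random vector with distribution $\mu$. The $L^p$-mean quantization error of a finite nonempty grid $\Gamma\subset\R^d$ and the optimal error at level $N$ are
\[
e_p(\Gamma,X)=\big\|d(X,\Gamma)\big\|_{L^p(\P)}\qquad\mbox{and}\qquad e_{p,N}(X)=\inf_{1\le {\rm card}(\Gamma)\le N}e_p(\Gamma,X),
\]
where $d(\xi,\Gamma)=\min_{a\in\Gamma}|\xi-a|$. The two classical facts below explain why a sequence of grids of size $N$ with error $O(N^{-\frac1d})$ is called {\em rate optimal}. Neither is used in the proof of the main theorem.

\begin{Thm}\label{thm:ZP}
$(a)$ {\em (Zador's lower bound, see~\cite[Section~6]{GL}.)} If $\mu$ has a non-zero absolutely continuous part, then $\liminf_N N^{\frac1d}e_{p,N}(X)>0$.

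\smallskip
\noindent $(b)$ {\em (Pierce's Lemma, see~\cite{LP08} and~\cite[Theorem~1.1]{ELP}.)} For every $\delta>0$ there is a finite constant $\kappa$, depending only on $d$, $p$, $\delta$ and the norm, such that $e_{p,N}(X)\le\kappa\,e_{p+\delta,1}(X)\,N^{-\frac1d}$ for every $N\ge1$.
\end{Thm}

A sequence $(a_N)_{N\ge1}$ is an {\em $L^p$-optimal greedy quantization sequence} if, with $a^{(N)}=\{a_1,\ldots,a_N\}$ and $a^{(0)}=\emptyset$,
\begin{equation}\label{eq:greedy}
\forall\,N\ge0,\ \forall\,\xi\in\R^d,\qquad e_p\big(a^{(N+1)},X\big)\le e_p\big(a^{(N)}\cup\{\xi\},X\big).
\end{equation}
Such sequences exist by~\cite[Proposition~2.1]{LP}; what follows applies to any of them.

Their rate optimality was first established by Brancolini, Buttazzo, Santambrogio and Stepanov~\cite{BBSS}, for $p=1$ and a density on a compact convex set. Luschgy and Pag\`es~\cite[Theorem~3.1]{LP} proved it for every $p$ under an integrability condition on a maximal function. This is the theorem we reprove. El Nmeir, Luschgy and Pag\`es~\cite{ELP} later obtained non-asymptotic bounds, under a condition on an auxiliary distribution instead.

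These three proofs share one plan. Write $D_N=e_p(a^{(N)},X)^p$. The gain produced by a new point is bounded from below by a {\em micro-macro inequality}. This bound is averaged over the new point with respect to a well-chosen probability measure: uniform in~\cite{BBSS}, a tilted version of $\mu$ in~\cite{LP}, the auxiliary distribution in~\cite{ELP}. Jensen's inequality or the reverse H\"older inequality then gives $D_{N+1}\le D_N-c\,D_N^{1+\frac dp}$. Finally, a separate lemma extracts the rate from this recursion.

We keep only the first step, which takes two lines, and never estimate the gain of one step in terms of the current error. We observe that if some point is far from $a^{(N)}$, then {\em each} of the preceding $N/2$ steps had a large gain, whereas together they cannot have gained more than $D_{\lceil N/2\rceil}$. For the largest normalized error $K_n$ up to level $n$, this reads $K_n^{p+d}\le {\rm const}\cdot K_n^p$, and dividing by $K_n^p$ proves the theorem.

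The ingredients have precedents. The ball estimate in Step~2 below is the micro-macro inequality of~\cite{GLP}, also found in~\cite{BBSS} for $p=1$. A summation of gains between levels $N$ and $2N$ appears in~\cite[Proposition~3.1]{LP} and in~\cite{EN}, where it serves to pass from $L^p$ to $L^q$ {\em after} the $L^p$-rate has been obtained from the recursion. Absorbing a finite maximum into the left-hand side is a standard device in analysis. Our contribution is to notice that the summation, combined with this device, does not need the $L^p$-rate as an input. It produces that rate, so the remainder of the earlier plan can be dropped.

\medskip
Section~\ref{sec:rate} contains the proof and its application to distortion mismatch. Section~\ref{sec:further} is a complement, in which greedy and optimal errors are compared without any maximal function.

\medskip
\noindent {\sc Notations:} $\bullet$ $B(\xi,\rho)$ is the closed ball with center $\xi$ and radius $\rho$, $\lambda_d$ is the Lebesgue measure and $V_d=\lambda_d(B(0,1))$.

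\smallskip
\noindent $\bullet$ $u_+=\max(u,0)$, and $\|f\|_s=\big(\int|f|^sd\mu\big)^{\frac1s}$ for $s\in(0,+\infty)$, with the usual meaning for $s=+\infty$.

\section{Greedy sequences are rate optimal}\label{sec:rate}

\subsection{The general result}

Let $b\in(0,\frac12)$. As in~\cite{GLP,LP}, the {\em $b$-maximal function} of the sequence $(a_N)_{N\ge1}$ is
\[
\Psi_b(\xi)=\sup_{N\ge1}\frac{\lambda_d\big(B(\xi,b\,d(\xi,a^{(N)}))\big)}{\mu\big(B(\xi,b\,d(\xi,a^{(N)}))\big)}\in[0,+\infty].
\]
Levels $N$ at which $\xi\in a^{(N)}$ are left out, and $\sup\emptyset=0$. Any other convention for these levels could only increase $\Psi_b$. We set
\[
C=\frac{2^{1+\frac pd}}{V_d\,b^d\big((1-b)^p-b^p\big)}\in(0,+\infty).
\]

\begin{Thm}\label{thm:main}
Let $p\in(0,+\infty)$, let $X\in L^p(\P)$ and let $(a_N)_{N\ge1}$ be an $L^p$-optimal greedy quantization sequence. Suppose that $\Psi_b\in L^{\frac p{p+d}}(\mu)$ for some $b\in(0,\frac12)$, and put $K=\big(C\,\|\Psi_b\|_{\frac p{p+d}}\big)^{\frac1d}$.

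\smallskip
\noindent $(a)$ For every $N\ge1$, $\;e_p(a^{(N)},X)\le K N^{-\frac1d}$. In particular $\limsup_N N^{\frac1d}e_p(a^{(N)},X)<+\infty$.

\smallskip
\noindent $(b)$ For every $N\ge1$ and every $\xi$ such that $\Psi_b(\xi)<+\infty$,
\[
\big(N^{\frac1d}\,d(\xi,a^{(N)})\big)^{p+d}\le C\,K^p\,\Psi_b(\xi).
\]
\end{Thm}

\noindent {\bf Proof.} Recall that $D_k=e_p(a^{(k)},X)^p<+\infty$. Fix $n\ge1$, set
\[
K_n=\max_{1\le N\le n}N^{\frac1d}e_p(a^{(N)},X)<+\infty,
\]
and let $1\le N\le n$.

\smallskip
\noindent {\sc Step~1.} Let $\xi\in\R^d$ and $1\le k\le N$. Since $d(\,.\,,a^{(N)})\le d(\,.\,,a^{(k)})$, the greedy property~\eqref{eq:greedy} gives
\[
\int\big(d(x,a^{(N)})^p-|x-\xi|^p\big)_+\,\mu(dx)\le D_k-e_p\big(a^{(k)}\cup\{\xi\},X\big)^p\le D_k-D_{k+1}.
\]
We add these inequalities for $k=\lceil N/2\rceil,\ldots,N$. There are at least $N/2$ of them and the right-hand sides telescope, so
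\begin{equation}\label{eq:block}
\int\big(d(x,a^{(N)})^p-|x-\xi|^p\big)_+\,\mu(dx)\le\frac2N\,D_{\lceil N/2\rceil}.
\end{equation}

\noindent {\sc Step~2.} Assume $\Psi_b(\xi)<+\infty$, and put $r=d(\xi,a^{(N)})$ and $B=B(\xi,br)$. Every $x\in B$ satisfies $|x-\xi|\le br$ and $d(x,a^{(N)})\ge(1-b)r$. Hence the left-hand side of~\eqref{eq:block} is at least $\big((1-b)^p-b^p\big)r^p\mu(B)$. The right-hand side is at most $(2/N)^{1+\frac pd}K_n^p$, by definition of $K_n$. Multiplying by $\Psi_b(\xi)$ and using $\Psi_b(\xi)\mu(B)\ge V_d\,b^dr^d$, we get
\begin{equation}\label{eq:point}
\big(N^{\frac1d}\,d(\xi,a^{(N)})\big)^{p+d}\le C\,K_n^p\,\Psi_b(\xi).
\end{equation}

\noindent {\sc Step~3.} Inequality~\eqref{eq:point} holds for $\mu$-almost every $\xi$. Apply $\|\,.\,\|_{\frac p{p+d}}$ to both sides. The left-hand side becomes $\big(N^{\frac1d}e_p(a^{(N)},X)\big)^{p+d}$, so taking the maximum over $N\le n$ yields
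\[
K_n^{p+d}\le K_n^p\,K^d.
\]
As $K_n$ is finite, $K_n\le K$. This is $(a)$ since $n$ is arbitrary, and~\eqref{eq:point} now gives $(b)$.~$\cqfd$

\bigskip
\noindent {\bf Remarks.} $\bullet$ Claim $(a)$ contains Theorem~3.1 of~\cite{LP}, under the same assumptions. We have not tried to optimize the constant $C$.

\smallskip
\noindent $\bullet$ The only geometric fact used, apart from $\lambda_d(B(\xi,\rho))=V_d\,\rho^d$, is the triangle inequality. The proof therefore applies unchanged to a greedy sequence in a separable metric space, for any real $d>0$, if $\Psi_b$ is defined with $\rho^d$ in place of $\lambda_d(B(\xi,\rho))$ and $V_d$ is set to $1$.

\subsection{Distortion mismatch as a by-product}

Because claim $(b)$ is pointwise, the second rate result of Luschgy and Pag\`es~\cite[Proposition~3.1]{LP} needs no further argument on the sequence. The value $q=+\infty$ is allowed.

\begin{Pro}\label{pro:mismatch}
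Let $X\in L^p(\P)$, let $(a_N)_{N\ge1}$ be an $L^p$-optimal greedy quantization sequence and let $q\in[p,+\infty]$. If $\Psi_b\in L^{\frac q{p+d}}(\mu)$ for some $b\in(0,\frac12)$, then $X\in L^q(\P)$ and
\[
\forall\,N\ge1,\qquad e_q(a^{(N)},X)\le\big(C\,\|\Psi_b\|_{\frac q{p+d}}\big)^{\frac1d}N^{-\frac1d}.
\]
\end{Pro}

\noindent {\bf Proof.} Put $H=\big(C\,\|\Psi_b\|_{\frac q{p+d}}\big)^{\frac1d}$. Since $\mu$ is a probability measure, $K\le H<+\infty$. Applying $\|\,.\,\|_{\frac q{p+d}}$ to Theorem~\ref{thm:main}$(b)$ gives $\big(N^{\frac1d}e_q(a^{(N)},X)\big)^{p+d}\le K^pH^d\le H^{p+d}$. The case $N=1$ shows that $X\in L^q(\P)$.~$\cqfd$

\section{Further answers about greedy rates}\label{sec:further}

Inequality~\eqref{eq:block} holds with no assumption on $\Psi_b$. Instead of restricting its integral to a ball, we may sum it over the points of a competing grid. Comparing a greedy step with the points of a competitor is the classical submodularity argument of Nemhauser, Wolsey and Fisher~\cite{NWF}, applied to clustering in~\cite{BLS,HT}. Combined with the absorption of Step~3, it gives the following statement, which is similar in spirit to the transfer of rates proved for reduced bases in~\cite{BCDDPW}.

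\begin{Pro}\label{pro:compare}
Let $X\in L^p(\P)$ and let $(a_N)_{N\ge1}$ be an $L^p$-optimal greedy quantization sequence. Let $(\varepsilon_N)_{N\ge1}$ be positive and non-increasing, with $\varepsilon_N\le L\,\varepsilon_{2N}$ for every $N$ and some $L\ge1$. Put $j=\lceil\log_2(8L)\rceil$. If $e_{p,N}(X)^p\le\varepsilon_N$ for every $N\ge1$, then
\[
\forall\,N\ge1,\qquad e_p(a^{(N)},X)^p\le2L^j\,\varepsilon_N.
\]
\end{Pro}

\noindent {\bf Proof.} Set $R_n=\max_{1\le N\le n}D_N/\varepsilon_N<+\infty$. Let $N\le n$ and $M=\lceil2^{-j}N\rceil$, so that $\varepsilon_M\le L^j\varepsilon_{2^jM}\le L^j\varepsilon_N$.

If $N\le2^j$, then $M=1$ and $D_N\le D_1=e_{p,1}(X)^p\le\varepsilon_1\le L^j\varepsilon_N$.

If $N>2^j$, then $M\le2^{1-j}N\le N/(4L)$. For any nonempty grid $\Gamma$ with at most $M$ points and any $x\in\R^d$,
\[
d(x,a^{(N)})^p\le d(x,\Gamma)^p+\sum_{\xi\in\Gamma}\big(d(x,a^{(N)})^p-|x-\xi|^p\big)_+,
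\]
as one sees by keeping only the term of a point $\xi$ nearest to $x$. Integrate, use~\eqref{eq:block} and take the infimum over $\Gamma$. Since $D_{\lceil N/2\rceil}\le R_n\,\varepsilon_{\lceil N/2\rceil}\le R_nL\,\varepsilon_N$, we obtain
\[
D_N\le\varepsilon_M+\frac{2M}N\,D_{\lceil N/2\rceil}\le\Big(L^j+\frac{R_n}2\Big)\varepsilon_N.
\]
The two cases together give $R_n\le L^j+R_n/2$, that is $R_n\le2L^j$.~$\cqfd$

\paragraph{$\rhd$ When exactly is a greedy sequence rate optimal?} Let $\alpha>0$. Taking $\varepsilon_N$ proportional to $N^{-\alpha p}$ and $L=2^{\alpha p}$, we find a finite constant $\kappa_{\alpha,p}$, depending only on $\alpha$ and $p$, such that
\[
\sup_N N^\alpha e_{p,N}(X)\le\sup_N N^\alpha e_p(a^{(N)},X)\le\kappa_{\alpha,p}\,\sup_N N^\alpha e_{p,N}(X).
\]
Thus a greedy sequence has error $O(N^{-\frac1d})$ if and only if optimal quantizers do. Together with Theorem~\ref{thm:ZP}$(b)$, this recovers, with a different constant, the Pierce type bound of~\cite{ELP} for $X\in L^{p+\delta}(\P)$.

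\paragraph{$\rhd$ Singular distributions.} In a remark following their Theorem~3.1, Luschgy and Pag\`es~\cite{LP} conjecture that greedy and optimal errors also have the same order when $\mu$ is singular. Proposition~\ref{pro:compare}, applied with $\varepsilon_N=e_{p,N}(X)^p$, confirms this whenever the optimal errors are positive and $\sup_N e_{p,N}(X)/e_{p,2N}(X)<+\infty$. This includes every distribution with $e_{p,N}(X)\asymp N^{-\alpha}$ for some $\alpha>0$. We make no claim about the conjecture when this doubling condition fails.

\end{document}
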